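\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
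\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}

\title{Universality at all times for products of $p$-adic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products of $s$ independent $N\times N$ matrices over $\Z_p$ with independent entries, each lying in any residue class modulo $p$ with probability at most $1-\eps$. We prove that their singular numbers, truncated at any fixed height, agree asymptotically with those of the additive Haar model, uniformly in $s$, under the optimal condition $\eps N-\log N\to\infty$. For fixed $\eps$, the entire trajectories are exponentially close in total variation. Consequently Van Peski's local limit theorem is universal in its full range $1\ll s\ll p^N$; for non-uniform entries, earlier results did not reach $s=p^{N/2}$. We also find the limit in the critical regime $s\asymp p^N$, and prove convergence to the reflecting Poisson sea without any invariance hypothesis.
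\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface.}
A local limit in random matrix theory is usually found in an exactly solvable ensemble, and only later shown to be insensitive to the law of the entries; see \cite{EY} for the real and complex theory. This paper carries out the second step for products of arbitrarily many $p$-adic matrices.

Fix a prime $p$. Invertible row and column operations bring any $A\in\Mat_N(\Z_p)$ to a unique form $\diag(p^{\lambda_1},\ldots,p^{\lambda_N})$ with $\infty\ge\lambda_1\ge\cdots\ge\lambda_N\ge0$, where $p^\infty=0$. We write $\SN(A)=\lambda$ for these \emph{singular numbers} and $\SN(A)_j'=\#\{i:\lambda_i\ge j\}$. Thus $\SN(A)_1'$ is the corank of $A$ modulo $p$. For one matrix with additive Haar entries, the limiting law of $\SN(A)$ was computed by Friedman-Washington \cite{FW}, and its universality was studied by Maples \cite{Map} and Wood \cite{Wood}. The sparsity threshold for this universality was determined by Lee \cite{Lee}, Jung-Lee-Yu \cite{JLY} and Shen \cite{Sh1,Sh2}. Products of a fixed number of matrices were treated by Nguyen-Van Peski \cite{NVP1} and Huang-Nguyen-Van Peski \cite{HNVP}.

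New limits appear when the number $s$ of factors grows with $N$. Van Peski \cite{VP1} proved that for Haar factors the numbers $\SN(A_s\cdots A_1)_j'$ stay within $O(1)$ of $\log_p s$, and he computed their joint fluctuations $\cL_{p^{-1},\chi}$ throughout the range $1\ll s\ll p^N$. For iid entries with a fixed law $\xi$, nonconstant modulo $p$, the same limit was obtained by Nguyen-Van Peski \cite{NVP2} when $\log s\le(\log N)^{1-\gamma}$ for some $\gamma>0$, and by M\'esz\'aros \cite{Mes} when $\log s=o(N)$. The longest products treated so far are, to our knowledge, those of Lvov \cite{Lv2}. Modulo $p^d$, he bounds the total variation distance from the Haar model, jointly over the first $s$ partial products, by
\begin{equation}\label{eq:lvov}
s\cdot C(d,\xi,\gamma)\,e^{\gamma N}\,\|\xi\bmod p\|_{2}^{N}\qquad\text{for any }\gamma>0.
\end{equation}
The $\ell^2$ norm of a probability vector on $\F_p$ is at least $p^{-1/2}$, so \eqref{eq:lvov} gives no information once $s$ reaches $p^{N/2}$.

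The obstacle is that \eqref{eq:lvov} charges a fixed error to every factor. At late times the corank changes with probability as small as $p^{-N}$ per step, which is far below that error. We show that the error may instead be charged to the \emph{changes} of the singular numbers, and this removes every restriction on $s$.

\subsection{Matrix products over $\F_p$.}
The simplest case of our results is the following. We write $\TV$ for the total variation distance between the laws of two random variables.

\begin{cor}\label{thm:Fp}
Fix $\eps\in(0,1/2]$. Let $A_1,A_2,\ldots$ be independent $N\times N$ matrices over $\F_p$ with independent entries, none of which takes any value with probability more than $1-\eps$. Let $U_1,U_2,\ldots$ be independent and uniform in $\Mat_N(\F_p)$. Then
\[
\TV\Big(\big(\corank(A_s\cdots A_1)\big)_{s\ge1},\ \big(\corank(U_s\cdots U_1)\big)_{s\ge1}\Big)\le Ce^{-cN},
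\]
where $C,c>0$ depend only on $p$ and $\eps$.
\end{cor}

Both arguments of $\TV$ are infinite sequences. Thus the two processes can be coupled to have the same corank at every step until both products vanish, which takes about $p^N$ steps.

\subsection{Matrix product local limits over $\Z_p$.}

\begin{defi}
Let $\eps\in(0,1/2]$. A random matrix over $\Z_p$ is \emph{$\eps$-balanced} if its entries are independent and each lies in any given class modulo $p$ with probability at most $1-\eps$. For $N\times N$ matrices we set
\[
\theta:=Ne^{-\eps N}.
\]
\end{defi}

Throughout, $A_1,A_2,\ldots$ are independent $\eps$-balanced $N\times N$ matrices, and $M_s=A_s\cdots A_1$. Neither the matrices nor their entries need be identically distributed. We write $H_s$ for the same product in the case of additive Haar factors, which are $\eps$-balanced for every $\eps\le1/2$. The truncation $\SN_d(A):=(\min(\SN(A)_i,d))_{1\le i\le N}$ carries the same information as $\SN(A)_1',\ldots,\SN(A)_d'$. Our main result is a comparison valid for all values of the parameters.

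\begin{thm}\label{thm:compare}
There are $C,c>0$, depending only on $p$, such that for all integers $N,d,a\ge1$, all $b\in\Z_{\ge a}\cup\{\infty\}$ and all $\eps\in(0,1/2]$,
\begin{equation}\label{eq:compare}
\TV\Big(\big(\SN_d(M_s)\big)_{a\le s\le b},\ \big(\SN_d(H_s)\big)_{a\le s\le b}\Big)\le C\theta^c\min\Big\{b,\ dN,\ d\Big(1+\log\frac ba\Big)\Big\}.
\end{equation}
The bound $C\theta^cb$ also holds with $\SN$ in place of $\SN_d$.
\end{thm}

Taking $a=b$ gives
\begin{equation}\label{eq:onetime}
\sup_{s\ge1}\ \TV\big(\SN_d(M_s),\SN_d(H_s)\big)\le Cd\,\theta^c.
\end{equation}
For fixed $d$ this tends to $0$ whenever $\eps N-\log N\to\infty$, and that condition cannot be weakened (Proposition \ref{thm:sharp}). For fixed $\eps$, the term $dN$ in \eqref{eq:compare} gives universality of the whole trajectory even when $d$ grows at a small exponential rate. The term $b$ gives universality of all singular numbers, including the largest, for exponentially many steps.

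In the next three statements the matrices and $\eps=\eps_N$ depend on $N$, and we assume
\begin{equation}\label{eq:threshold}
N\eps_N-\log N\to\infty.
\end{equation}
Let $\cL_{t,\chi}=(\cL^{(j)}_{t,\chi})_{j\ge1}$ be the random signature of \cite[Theorem 6.1]{VP1}. Write $\{x\}$ for the fractional part of $x$, and $D_\infty(X,Y)=\sup_x|\Pr(X=x)-\Pr(Y=x)|$.

\begin{thm}\label{thm:bulk}
Assume \eqref{eq:threshold}, and let $s_N$ and $N-\log_ps_N$ both tend to $\infty$. Put $\chi_N=p^{\{\log_ps_N\}}/(p-1)$. Then for every $d\ge1$,
\[
\lim_{N\to\infty}D_\infty\Big(\big(\SN(M_{s_N})_j'-\lfloor\log_ps_N\rfloor\big)_{1\le j\le d},\ \big(\cL^{(j)}_{p^{-1},\chi_N}\big)_{1\le j\le d}\Big)=0.
\]
\end{thm}

For Haar matrices this is exactly \cite[Theorem 1.2]{VP1}, with the same hypothesis on $s_N$. When that hypothesis fails because $s_N$ is of order $p^N$, a different limit appears.

\begin{defi}
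Fix $d$. Let $\cZ^{(n)}(T)$, $T\ge0$, be the continuous-time Markov chain on isomorphism classes of finite abelian groups which starts at $(\Z/p^d)^n$ and which, for each subgroup $L\le G$ of order $p$, jumps from $G$ to $G/L$ at rate $1$.
\end{defi}

\begin{thm}\label{thm:edge}
Fix $d\ge1$. For each $T>0$, $\cZ^{(n)}(T)$ converges in distribution as $n\to\infty$ to a random finite group $\cZ(T)$. If \eqref{eq:threshold} holds and $s_N/p^N\to T$, then the image of $M_{s_N}$ on $(\Z/p^d)^N$ converges in distribution to $\cZ(T)$. If instead $s_N/p^N\to\infty$, then $M_{s_N}\equiv0\pmod{p^d}$ with probability tending to $1$.
\end{thm}

For $d=1$ this says that $\Pr(\rank(M_{s_N}\bmod p)\le r)\to\Pr(\sum_{j>r}E_j\le T)$, where the $E_j$ are independent exponential variables of rates $(p^j-1)/(p-1)$. Edge dynamics for invariant ensembles were found in \cite[Section 1.5]{VP2}, for initial conditions with unbounded parts. It is noted there that the limit from the trivial initial condition was not available, even for Haar matrices.

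Theorem \ref{thm:compare} also transfers multi-time limits.

\begin{cor}\label{thm:sea}
Assume \eqref{eq:threshold}, and let $r_N$ be integers such that $r_N$ and $N-r_N$ tend to $\infty$. Then the process $\big(\SN(M_{\lfloor p^{r_N}T\rfloor})_{r_N+i}\big)_{i\in\Z}$, $T\ge0$, converges to the reflecting Poisson sea of \cite{VP2} with parameter $t=1/p$ and zero initial condition, jointly for any finite set of indices $i$ and times $T$.
\end{cor}

For Haar matrices this is \cite[Theorem 1.2]{VP2}. The universality theorem of that paper assumes $\GL_N(\Z_p)$-invariance, which our matrices generally lack. The two Haar theorems just cited are used only to identify the limits in Theorem \ref{thm:bulk} and Corollary \ref{thm:sea}. The other proofs are self-contained.

\begin{rmk}
We do not optimize $c$. For fixed $d$, a fixed entry law and small $s$, the explicit rate in \eqref{eq:lvov} is better than ours.
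\end{rmk}

\subsection{Techniques.}
We first couple one balanced matrix with a Haar matrix so that their kernels on $(\Q_p/\Z_p)^N$ coincide with probability $1-O(\theta^c)$. We replace rows one at a time, as Lvov does over a fixed finite ring \cite{Lv1}, and we use Fourier bounds at the sparse threshold from \cite{Lee,Sh1,Sh2}. Exponential error terms for the cokernel go back to \cite{Map}.

To make the estimate uniform in the modulus, we consider a kernel vector $\xi$ of \emph{minimal order} among those for which the Fourier bound is poor. The rows are then nearly equidistributed against $p\xi$. This determines the probability that $\xi$ is in the kernel up to a factor of about $p^N$, and a direct count of such vectors beats that factor. No swapping argument of the type in \cite{KKS} is needed.

We then use this coupling for every factor. Over $p^N$ steps it may fail very many times. However, a failure matters only if one of the two kernels meets the image of the current product. We bound the expected time that any given nonzero vector spends in this image by a constant times the number of jumps that the Haar process would make. The input here is a bound on $\sum_u\max_f\Pr(Au=f)$, a quantity which also drives the moment computations of \cite{NVP2,Mes}. Finally, the product forgets its early factors, so only the jumps near the time of observation need to be coupled. This is what gives the sharp threshold in \eqref{eq:onetime}.

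\subsection{Outline.}
Section \ref{sec:background} fixes notation and records facts about Haar matrices. Section \ref{sec:single} treats a single matrix. In Section \ref{sec:products} we prove Theorem \ref{thm:compare}. In Section \ref{sec:limits} we deduce the remaining results and discuss sharpness.

\section{$p$-adic matrix background}\label{sec:background}

Let $\T=\Q_p/\Z_p$, identified with $\Z[1/p]/\Z\subset\R/\Z$, and let $\T_j$ be its subgroup of order $p^j$. Matrices in $\Mat_N(\Z_p)$ act on $\T^N$, and $\ker A$ always refers to this action. If $\lambda=\SN_d(A)$, then
\begin{equation}\label{eq:types}
\ker A\cap\T_d^N\cong\bigoplus_i\Z/p^{\lambda_i},\qquad A\T_d^N\cong\bigoplus_i\Z/p^{d-\lambda_i},
\end{equation}
so either group determines $\SN_d(A)$. For a finite abelian $p$-group $V$ we write $V[p]$ for its $p$-torsion and $\rank V=\dim V[p]=\dim V/pV$. Passing to a subgroup or quotient does not increase the rank. Let $\Omega=\T_1^N\setminus\{0\}$ be the set of vectors of order $p$, and for $V\le\T_d^N$ put
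\[
\varphi(V):=p^{-N}|V\cap\Omega|=p^{-N}(p^{\rank V}-1).
\]

\begin{lemma}\label{thm:haar}
Let $U\in\Mat_N(\Z_p)$ be additive Haar and let $V\le\T_d^N$.
\begin{enumerate}
\item[(i)] The restriction $U|_V$ is uniform in $\Hom(V,\T_d^N)$.
\item[(ii)] $\varphi(V)/p\le\Pr(\ker U\cap V\ne0)\le\varphi(V)$.
\item[(iii)] $\E|\ker U\cap\T_1^N|^2\le p+3$.
\item[(iv)] For $k\ge1$, $\ker U$ contains an element of order $p^k$ with probability at most $2p^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Z/p^d$ is self-injective, restriction to $V$ is a surjective homomorphism $\Mat_N(\Z_p)\to\Hom(V,\T_d^N)$. This gives (i).

The upper bound in (ii) is a union bound. If $n=\rank V\ge1$, then $U$ is injective on $V[p]$ with probability $\prod_{i=0}^{n-1}(1-p^{i-N})\le1-p^{n-1-N}$, which gives the lower bound.

For (iii), the numbers of pairs in $\T_1^N$ spanning a space of dimension $0,1,2$ are at most $1$, $(p+1)p^N$ and $p^{2N}$. Such pairs lie in the kernel with probabilities $1$, $p^{-N}$ and $p^{-2N}$.

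For (iv), the expected number of kernel elements of order $p^k$ is at most $1$, and if there is one then there are at least $p^k/2$.
\end{proof}

From now on $C$ and $c$ denote positive constants which depend only on $p$ and may change from line to line. In Sections \ref{sec:single} and \ref{sec:products} we assume that $\theta\le\theta_0$ for a sufficiently small $\theta_0=\theta_0(p)<1$. Since $\theta\ge e^{-N/2}$, this forces $N$ to be large.

\section{The kernel of a single matrix}\label{sec:single}

\subsection{The main estimate.}
For a random matrix $A$ and $u\in\Omega$, put $m_A(u)=\max_f\Pr(Au=f)$. We prove the following result here, assuming three counting lemmas whose proofs occupy the next subsection.

\begin{thm}\label{thm:single}
Let $A$ be $\eps$-balanced and $\theta\le\theta_0$.
\begin{enumerate}
\item[(a)] $\sum_{u\in\Omega}\big(m_A(u)-p^{-N}\big)_+\le C\theta^c$.
\item[(b)] $A$ can be coupled with a Haar matrix $U$ so that $\Pr(\ker A\ne\ker U)\le C\theta^c$.
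\end{enumerate}
\end{thm}

Set $\alpha=\eps(1-\eps)$, so that $\eps/2\le\alpha\le1/4$. We will use
\begin{equation}\label{eq:alpha}
e^{-2\alpha N}\le\theta,\qquad Ne^{-\alpha(1-\alpha/2)N}\le e\,\theta^{1/8}.
\end{equation}
The first inequality is clear. For the second, note that $\alpha(1-\alpha/2)\ge\eps(1-3\eps/2)\ge\eps/4$. If $\eps N\ge8\log N$, the left side is at most $e^{-\eps N/8}\le\theta^{1/8}$. Otherwise it is at most $\theta\exp(96(\log N)^2/N)\le e\theta$.

Let $x=A_{il}$ and let $x'$ be an independent copy. Then $x-x'$ is a unit with probability at least $1-(1-\eps)^2-\eps^2=2\alpha$. Let $z_{il}$ have the law of $x-x'$ conditioned to be a unit, and for $\zeta\in\T$ and $\xi\in\T^N$ define
\[
h_{il}(\zeta)=\E[1-\cos(2\pi z_{il}\zeta)],\qquad\cE_i(\xi)=\sum_{l=1}^Nh_{il}(\xi_l).
\]
Each $h_{il}$ takes values in $[0,2]$, vanishes at $0$, and has average $1$ over $\T_j$ for every $j\ge1$. Moreover $|\E e^{2\pi\mathbf{i}x\zeta}|^2=\E\cos(2\pi(x-x')\zeta)\le1-2\alpha h_{il}(\zeta)$. Hence the $i$th row $X_i$ of $A$ satisfies
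\begin{equation}\label{eq:fourier}
|\E e^{2\pi\mathbf{i}X_i\cdot\xi}|\le e^{-\alpha\cE_i(\xi)}.
\end{equation}
If $\xi\ne0$ has order $q$, Fourier inversion gives
\begin{equation}\label{eq:rho}
\max_f\Pr(X_i\cdot\xi=f)\le\rho_i(\xi):=\frac1q\sum_{t=0}^{q-1}e^{-\alpha\cE_i(t\xi)}.
\end{equation}
Keeping only the terms $t=0,1$ shows that $\rho_i(\xi)\ge q^{-1}(1+e^{-\alpha\cE_i(\xi)})$. A Haar row annihilates $\xi$ with probability exactly $q^{-1}$.

\begin{lemma}\label{thm:count}
There is $\beta_0=\beta_0(p)>0$ such that for all $i$ and all $j\ge2$, at most $p^{(j-3/2)N}$ vectors $\xi\in\T_j^N$ satisfy $\cE_i(\xi)\le\beta_0N$.
\end{lemma}

Fix $\eta\in(0,1)$ with $(ep/\eta)^\eta\le e^{1/4}$, and let $\beta=\min\{\beta_0,\,1/2,\,\eta(1-\cos(2\pi/p))\}$.

\begin{defi}
A nonzero $\xi\in\T^N$ is \emph{structured} if $\cE_i(\xi)\le\beta N$ for some $i$. It is \emph{regular} if none of its nonzero multiples is structured. A vector $u\in\Omega$ is \emph{sparse} if its number $w(u)$ of nonzero coordinates is at most $\eta N$.
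\end{defi}

For $u\in\Omega$ we have $\cE_i(u)\ge(1-\cos(2\pi/p))w(u)$, so every $u\in\Omega$ which is not regular is sparse. Put $Q=\theta^{-\beta/16}$, and let $k\ge1$ be the largest integer with $p^k\le Q$. By \eqref{eq:alpha},
\begin{equation}\label{eq:Q}
Q\le e^{\alpha\beta N/8}\le p^{N/8},\qquad Qe^{-\alpha\beta N}\le e^{-\alpha\beta N/2}\le\theta^{\beta/4}.
\end{equation}

\begin{lemma}\label{thm:sparse}
Let $\sigma(w)=e^{-y+y^2/2}$, where $y=\min(\alpha w,1)$. Then $\rho_i(u)\le\sigma(w(u))$ for all $i$ and all $u\in\Omega$, and
\[
\sum_{u\ \mathrm{sparse}}\sigma(w(u))^N\le C\theta^{1/8}.
\]
\end{lemma}

\begin{lemma}\label{thm:regular}
For each $q=p^j$ with $1\le j\le k$,
\[
\sum_{\xi\ \mathrm{regular\ of\ order}\ q}\Big(\prod_{i=1}^N\rho_i(\xi)-q^{-N}\Big)\le C\theta^{\beta/8}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:single}]
We have $m_A(u)\le\prod_i\rho_i(u)$. So (a) follows from Lemma \ref{thm:regular} for regular $u$ and from Lemma \ref{thm:sparse} for the others.

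For (b), let $A^{(r)}$ have the first $r$ rows of $A$ and the last $N-r$ rows of an independent Haar matrix. Let $\Gamma_r\le\T_k^N$ be the subgroup annihilated by the $N-1$ rows which $A^{(r-1)}$ and $A^{(r)}$ share. Given these rows, the kernel of either matrix on $\T_k^N$ is determined by the element of $\Hom(\Gamma_r,\T)$ defined by its $r$th row. For a Haar row this element is uniform. For $X_r$, by \eqref{eq:fourier} and Fourier inversion, its law is within $\sum_{0\ne\xi\in\Gamma_r}e^{-\alpha\cE_r(\xi)}$ of uniform in total variation. If $\Gamma_r$ contains no structured vector, then all of its nonzero elements are regular. Summing over $r$, we get
\begin{equation}\label{eq:hybrid}
\begin{split}
\TV(\ker A\cap\T_k^N,\ker U\cap\T_k^N)\le{}&\sum_{r=1}^N\ \sum_{\xi\in\T_k^N\ \mathrm{regular}}\Pr(\xi\in\Gamma_r)e^{-\alpha\cE_r(\xi)}\\
&+\sum_{r=1}^N\Pr(\Gamma_r\text{ contains a structured vector}).
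\end{split}
\end{equation}

For $\xi$ of order $q$ we have $\Pr(\xi\in\Gamma_r)\le q^{r-N}\prod_{i<r}\rho_i(\xi)$ and $e^{-\alpha\cE_r(\xi)}\le q(\rho_r(\xi)-q^{-1})$. The sum over $r$ therefore telescopes:
\[
\sum_{r=1}^N\Pr(\xi\in\Gamma_r)e^{-\alpha\cE_r(\xi)}\le q\Big(\prod_{i=1}^N\rho_i(\xi)-q^{-N}\Big).
\]
By Lemma \ref{thm:regular}, the first term on the right of \eqref{eq:hybrid} is at most $CQ\theta^{\beta/8}=C\theta^{\beta/16}$.

For the second term, suppose that $\Gamma_r$ contains a structured vector, and take one, $\xi$, of minimal order $p^j$. If $j=1$, then $\xi$ is sparse. Since $\sigma:=\sigma(w(\xi))\ge e^{-1/2}$, we have $p\sigma>1.2$, and so
\[
\sum_{r=1}^N\Pr(\xi\in\Gamma_r)\le\sum_{r=1}^N\sigma^{r-1}p^{r-N}\le C\sigma^N.
\]
By Lemma \ref{thm:sparse}, the case $j=1$ contributes at most $C\theta^{1/8}$.

If $j\ge2$, then $p\xi$ is regular, because its nonzero multiples lie in $\Gamma_r$ and have order less than $p^j$. Now fix any $\xi$ of order $p^j$, $2\le j\le k$, such that $p\xi$ is regular. By \eqref{eq:Q} we have $\rho_i(p\xi)\le p^{1-j}(1+\theta^{\beta/4})\le p^{1-j+1/8}$ for every $i$. Hence
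\[
\Pr(\xi\in\Gamma_r)\le\Pr(p\xi\in\Gamma_r)\le p^{-(j-1)(N-1)+N/8}.
\]
By Lemma \ref{thm:count} there are at most $Np^{(j-3/2)N}$ structured vectors of order $p^j$. The cases $j\ge2$ thus contribute, after summing over $r$, at most
\[
N^2\sum_{j=2}^kp^{j-1-3N/8}\le N^2Qp^{-3N/8}\le N^2p^{-N/4}\le Ce^{-N/8}\le C\theta^{1/4}.
\]

We may therefore couple $A$ and $U$ so that their kernels on $\T_k^N$ agree with probability $1-C\theta^c$. If these kernels agree and contain no element of order $p^k$, then they are the full kernels on $\T^N$. By Lemma \ref{thm:haar}(iv), this additional requirement costs at most $2p^{-k}\le2p\,\theta^{\beta/16}$.
\end{proof}

\subsection{Proofs of the counting lemmas.}

\begin{proof}[Proof of Lemma \ref{thm:count}]
For $\kappa>0$ let $f(y)=e^{-\kappa(1-\cos2\pi y)}$ and $I=\int_0^1f(y)\,dy$. As $f$ is even and decreasing on $[0,1/2]$, its average over $\T_j$ is at most $p^{-j}+I$. Multiplication by a unit permutes $\T_j$, so by Jensen's inequality the same bound holds for the average of $e^{-\kappa h_{il}}$. By Markov's inequality, the proportion of $\xi\in\T_j^N$ with $\cE_i(\xi)\le\beta_0N$ is at most
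\[
\big(e^{\kappa\beta_0}(p^{-2}+I)\big)^N.
\]
Since $I\to0$ as $\kappa\to\infty$, we can choose $\kappa$ and then $\beta_0$ so that this is at most $p^{-3N/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thm:sparse}]
The pointwise bound is the averaging argument of \cite[Lemma 2.6]{Sh2}. Let $w=w(u)$. As $t$ runs over $\F_p$, the numbers $\cE_i(tu)$ lie in $[0,2w]$ and have average $w$. By convexity,
\[
\rho_i(u)\le\tfrac12(1+e^{-2\alpha w})\le e^{-y}\cosh y\le\sigma(w).
\]

There are at most $(ep/\eta)^{\eta N}\le e^{N/4}$ sparse vectors. So those with $\alpha w\ge1$ contribute at most $e^{-N/4}\le\theta^{1/2}$ to the sum. For $1\le w\le1/\alpha$, the vectors with $w$ nonzero coordinates contribute at most $B(w)^w$, where
\[
B(w)=\frac{epN}{w}\exp\Big(-\alpha N+\frac{\alpha^2Nw}{2}\Big).
\]
The function $\log B$ is convex, so on $[1,1/\alpha]$ the maximum of $B$ is attained at an endpoint. By \eqref{eq:alpha},
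\[
B(1)\le C\theta^{1/8},\qquad B(1/\alpha)=ep\,\alpha Ne^{-\alpha N/2}\le Ce^{-\alpha N/4}\le C\theta^{1/8}.
\]
Summing the resulting geometric series completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thm:regular}]
Put $S(\xi)=\sum_{i=1}^N\sum_{t=1}^{q-1}e^{-\alpha\cE_i(t\xi)}$, and let $\xi$ be uniform in $\T_j^N$. The sum to be bounded is at most
\begin{equation}\label{eq:S}
\E\big[(e^{S(\xi)}-1)\,\one(\xi\text{ is regular of order }q)\big].
\end{equation}
On the event in \eqref{eq:S}, $S\le Ne^{-\alpha\beta N/2}$ by \eqref{eq:Q}. If $\alpha\beta N\ge4\log N$, this gives $S\le e^{-\alpha\beta N/4}\le\theta^{\beta/8}$, and we are done.

Suppose instead that $\alpha\beta N<4\log N$, so that $q\le N^{1/2}$ by \eqref{eq:Q}. Since $\theta\le1$ we have $\alpha N\ge\frac12\log N$, and hence $S\le N^{1-\beta/4}$ on the event in \eqref{eq:S}. For fixed $i$ and $1\le t<q$, the variable $\cE_i(t\xi)$ is a sum of $N$ independent variables in $[0,2]$, each of mean $1$. Hoeffding's inequality gives
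\[
\Pr\big(\cE_i(t\xi)\le N-1/\alpha\big)\le\exp\Big(-\frac1{2\alpha^2N}\Big)\le\exp\Big(-\frac{\beta^2N}{32(\log N)^2}\Big).
\]
If none of these fewer than $qN$ events occurs, then $S\le eQNe^{-\alpha N}\le e^2\theta^{\beta/8}$ by \eqref{eq:alpha}. Thus \eqref{eq:S} is at most
\[
C\theta^{\beta/8}+N^{3/2}\exp\Big(N^{1-\beta/4}-\frac{\beta^2N}{32(\log N)^2}\Big).
\]
For large $N$ the last term is at most $N^{-8/\beta}\le e^{-2\alpha N}\le\theta$.
\end{proof}

\section{From one matrix to arbitrarily many}\label{sec:products}

In this section we prove Theorem \ref{thm:compare}. Fix $d<\infty$, and write
\[
V_s=M_s\T_d^N,\qquad\varphi_s=\varphi(V_s),\qquad K(M)=\ker M\cap\T_d^N,
\]
with $M_0$ the identity. Since $V_{s+1}=A_{s+1}V_s$ is a quotient of $V_s$, the sequence $\varphi_s\in[0,1]$ is nonincreasing.

Couple each $A_s$ with a Haar matrix $U_s$ as in Theorem \ref{thm:single}(b), independently for different $s$. Let $\cF_s$ be the $\sigma$-algebra generated by the first $s$ pairs. Define $D_s=\Omega\cap(\ker A_s\cup\ker U_s)$ if $\ker A_s\ne\ker U_s$, and $D_s=\emptyset$ otherwise.

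Let $X$ and $Y$ count the elements of $\Omega$ in $\ker A_s$ and $\ker U_s$. They agree when the kernels agree, so
\[
\E|D_s|\le\E[X-Y]+2\,\E[Y\,\one(\ker A_s\ne\ker U_s)].
\]
The first term is at most $C\theta^c$ by Theorem \ref{thm:single}(a). So is the second, by Cauchy-Schwarz and Lemma \ref{thm:haar}(iii). We can therefore fix $\delta=C\theta^c$ such that for all $s$,
\begin{equation}\label{eq:delta}
\Pr(\ker A_s\ne\ker U_s)\le\delta,\qquad\E|D_s|\le\delta,\qquad\sum_{u\in\Omega}\big(m_{A_s}(u)-p^{-N}\big)_+\le\delta.
\end{equation}
Decreasing $\theta_0$, we assume $\delta\le1/(16p)$. The failures of the coupling which affect the product are the events
\[
\cB_s=\{\ker A_s\cap V_{s-1}\ne\ker U_s\cap V_{s-1}\}.
\]

\subsection{Failures are rare relative to jumps.}
By Lemma \ref{thm:haar}(ii), $\varphi_s$ is comparable to the probability that a Haar factor changes $\SN_d$ at the next step. The following lemma is thus a relative error estimate.

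\begin{lemma}\label{thm:relative}
Let $0\le r<b\le\infty$, and let $(w_s)_{s\ge r}$ be a nonincreasing $(\cF_s)$-adapted process with values in $[0,1]$. Then
\[
\sum_{s=r}^{b-1}\E[w_s\one_{\cB_{s+1}}]\le\delta\Big(2\,\E w_r+4\sum_{s=r}^{b-1}\E[w_s\varphi_s]\Big).
\]
\end{lemma}

\begin{proof}
We may assume $b<\infty$. Let $g_s=\max_{v\in\Omega}\E[w_s\one(v\in V_s)]$. On $\cB_{s+1}$ one of the two kernels meets $V_s$ nontrivially, so $D_{s+1}\cap V_s\ne\emptyset$. As $D_{s+1}$ is independent of $\cF_s$,
\begin{equation}\label{eq:Bg}
\E[w_s\one_{\cB_{s+1}}]\le\sum_{v\in\Omega}\Pr(v\in D_{s+1})\,\E[w_s\one(v\in V_s)]\le\delta g_s.
\end{equation}

Now suppose that $v\in\Omega\cap V_{s+1}$, say $v=A_{s+1}u'$ with $u'\in V_s$. Either $u'\in\Omega$, or $pu'$ is a nonzero element of $\ker A_{s+1}$. In both cases some $u\in\Omega\cap V_s$ has $A_{s+1}u\in\{0,v\}$. Therefore
\[
\Pr(v\in V_{s+1}\mid\cF_s)\le2\sum_{u\in\Omega\cap V_s}m_{A_{s+1}}(u).
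\]
Multiply by $w_s$, take expectations, and use $w_{s+1}\le w_s$ and \eqref{eq:delta}. This gives
\[
g_{s+1}\le2\,\E[w_s\varphi_s]+2\delta g_s.
\]
Since $2\delta\le1/2$ and $g_r\le\E w_r$, summing yields $\sum_{s=r}^{b-1}g_s\le2\,\E w_r+4\sum_{s=r}^{b-1}\E[w_s\varphi_s]$. Combine this with \eqref{eq:Bg}.
\end{proof}

\subsection{A priori bounds.}

\begin{lemma}\label{thm:apriori}
For all $s\ge1$, we have $\E|\Omega\cap\ker M_s|\le2s$ and $\E\varphi_s\le128pd/s$.
\end{lemma}

\begin{proof}
For $v\in\T_1^N$ let $n_s(v)=\E\#\{u\in\Omega:M_su=v\}$, and let $\nu_s=\max_{v\in\Omega}n_s(v)$. Since $\sum_vn_s(v)\le p^N$, \eqref{eq:delta} gives
\[
\sum_{u\in\Omega}n_s(u)\,m_{A_{s+1}}(u)\le1+\delta\nu_s.
\]
Hence $\nu_{s+1}\le1+\delta\nu_s$ and $n_{s+1}(0)\le n_s(0)+1+\delta\nu_s$. Starting from $\nu_0=1$ and $n_0(0)=0$, we get $\nu_s\le2$ and $n_s(0)\le2s$. This is the first bound.

For the second we use the potential $\Psi(V)=\sum_{i=0}^{d-1}\varphi(p^iV)$. It depends only on the isomorphism class of $V$ and is at most $d\varphi(V)$. None of its terms increases when $V$ is replaced by a quotient. We claim that for Haar $U$,
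\begin{equation}\label{eq:drift}
\Pr\Big(\Psi(V)-\Psi(UV)\ge\tfrac12\varphi(V)\Big)\ge\frac{\varphi(V)}{2p}.
\end{equation}
We may assume $n=\rank V\ge1$. Let $W=p^iV$, with $i$ maximal such that $\rank W=n$. Then $W[p]\cap pW$ has dimension less than $n$, so it lies in a hyperplane $P$ of $W[p]$. Choose $u_0\in W[p]\setminus P$.

If $Uu_0\in UP$, then $U$ kills an element of $W\setminus pW$, so $\rank UW\le n-1$. In that case $\Psi$ drops by at least $p^{-N}(p^n-p^{n-1})\ge\varphi(V)/2$. The probability that $Uu_0\in UP$ is
\[
p^{-N}\,\E|UP|\ge p^{n-1-N}\prod_{j=0}^{n-2}(1-p^{j-N})\ge\tfrac12p^{n-1-N},
\]
where we used $n\le N$. This proves \eqref{eq:drift}.

Off $\cB_{s+1}$ we have $V_{s+1}\cong U_{s+1}V_s$, so \eqref{eq:drift} gives
\[
\E[\Psi(V_s)-\Psi(V_{s+1})]\ge\frac1{4p}\E\varphi_s^2-\frac12\E[\varphi_s\one_{\cB_{s+1}}].
\]
Sum over $r\le s<2r$ and apply Lemma \ref{thm:relative} with $w_s=\varphi_s$. We obtain
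\[
d\,\E\varphi_r\ge\Big(\frac1{4p}-2\delta\Big)\sum_{s=r}^{2r-1}\E\varphi_s^2-\delta\,\E\varphi_r.
\]
Since $\delta\le1/(16p)$ and $\varphi_s$ is nonincreasing, it follows that $r(\E\varphi_{2r})^2\le16pd\,\E\varphi_r$. Thus $z_r=r\,\E\varphi_r$ satisfies $z_{2r}^2\le64pd\,z_r$ and $z_1\le1$. By induction $z_r\le64pd$ whenever $r$ is a power of $2$. Monotonicity gives the bound for all $s$.
\end{proof}

\subsection{Coupling and loss of memory.}
For $s\ge r\ge0$, let $\Pi_{s,r}=\hat U_s\cdots\hat U_{r+1}$, where the $\hat U_i$ are Haar matrices independent of each other and of everything above.

\begin{lemma}\label{thm:coupling}
For $0\le r<b\le\infty$,
\[
\TV\Big(\big(K(M_s)\big)_{r\le s\le b},\ \big(K(\Pi_{s,r}M_r)\big)_{r\le s\le b}\Big)\le C\delta\min\Big\{b,\ dN,\ d\Big(1+\log\frac b{r+1}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
If $M$ is fixed and $U$ is Haar, then by Lemma \ref{thm:haar}(i), $UM$ is uniform among the endomorphisms of $\T_d^N$ which vanish on $K(M)$. So the law of $K(UM)$ depends only on $K(M)$. Call it $\mathsf P(K(M),\cdot)$. The second process in the statement is the Markov chain with transition kernel $\mathsf P$, started from $K(M_r)$.

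Let $\tau$ be the first $s>r$ for which $\cB_s$ occurs, and put $\hat K_r=K(M_r)$. If $s<\tau$, set $\hat K_{s+1}=K(U_{s+1}M_s)$. If $s\ge\tau$, sample $\hat K_{s+1}$ from $\mathsf P(\hat K_s,\cdot)$ using fresh randomness. Off $\cB_{s+1}$ we have $K(U_{s+1}M_s)=K(M_{s+1})$, so $\hat K_s=K(M_s)$ for all $s<\tau$. In either case, the conditional law of $\hat K_{s+1}$ given the past is $\mathsf P(\hat K_s,\cdot)$. Hence the distance in the statement is at most the probability that $\tau$ is finite and $\tau\le b$. We bound this probability in three ways.

First, it is at most $b\delta$ by \eqref{eq:delta}.

Second, apply Lemma \ref{thm:relative} with $w_s=\one(\tau>s)$. By Lemma \ref{thm:haar}(ii),
\[
\E[w_s\varphi_s]\le p\Pr(\hat K_{s+1}\ne\hat K_s).
\]
An increasing chain of subgroups of $\T_d^N$ has at most $dN$ strict inclusions, so $\sum_s\E[w_s\varphi_s]\le pdN$. This gives the bound $\delta(2+4pdN)$.

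Third, take $w_s=1$ and use Lemma \ref{thm:apriori} for $s>r$, together with $\varphi_r\le1$. This gives the bound $C\delta d(1+\log(b/(r+1)))$.
\end{proof}

\begin{lemma}\label{thm:memory}
Let $a\ge1$ and $0\le r\le a/2$. With probability at least $1-Cdr/a$, we have $\SN_d(\Pi_{s,r}M_r)=\SN_d(\Pi_{s,r})$ for all $s\ge a$.
\end{lemma}

\begin{proof}
Let $W=\Pi_{a,r}^\top\T_d^N$. The matrix $\Pi_{a,r}^\top$ is a product of at least $a/2$ Haar matrices, so $\E\varphi(W)\le Cd/a$ by Lemma \ref{thm:apriori}. The law of $W$ is invariant under $\GL_N(\Z_p)$, which acts transitively on $\Omega$. Hence $\Pr(u\in W)\le Cd/a$ for every $u\in\Omega$.

The set $\Omega\cap\ker M_r^\top$ is independent of $W$. It has the same size as $\Omega\cap\ker M_r$, so its expected size is at most $2r$. Thus $M_r^\top$ is injective on $W$ with probability at least $1-Cdr/a$. For $s\ge a$ we have $\Pi_{s,r}^\top\T_d^N\subset W$, so on this event
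\[
(\Pi_{s,r}M_r)^\top\T_d^N\cong\Pi_{s,r}^\top\T_d^N.
\]
The claim follows from \eqref{eq:types}, since transposition preserves singular numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
If $\theta>\theta_0$, the theorem holds with $C=\theta_0^{-c}$, so assume $\theta\le\theta_0$. Lemma \ref{thm:coupling} with $r=0$, together with \eqref{eq:types}, gives the bounds $C\delta b$ and $C\delta dN$. The first does not involve $d$. The $\sigma$-algebras generated by the truncated trajectories increase with $d$ and generate that of the untruncated trajectory, so this bound also holds for $\SN$.

For the remaining bound, let $r=\lfloor\delta a\rfloor$, so that $r\le a/2$ and $r+1\ge\delta a$. By Lemmas \ref{thm:coupling} and \ref{thm:memory},
\[
\TV\Big(\big(\SN_d(M_s)\big)_{a\le s\le b},\ \big(\SN_d(\Pi_{s,r})\big)_{a\le s\le b}\Big)\le Cd\delta\Big(1+\log\frac ba+\log\frac1\delta\Big).
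\]
Haar matrices are $\eps$-balanced, so the same estimate holds with $H_s$ in place of $M_s$. Since $\delta\log(1/\delta)\le\delta^{1/2}$, the triangle inequality completes the proof.
\end{proof}

\section{The limit theorems and their sharpness}\label{sec:limits}

\subsection{Bulk limits.}

\begin{proof}[Proof of Corollary \ref{thm:Fp}]
Lift the entries to $\{0,\ldots,p-1\}\subset\Z_p$, and apply Theorem \ref{thm:compare} with $d=a=1$ and $b=\infty$. The resulting bound is $CN^{1+c}e^{-c\eps N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
The statement holds for $H_{s_N}$ by \cite[Theorem 1.2]{VP1}. The vector in question is a function of $\SN_d$, and $D_\infty\le\TV$. So the result follows from \eqref{eq:onetime}, because \eqref{eq:threshold} says that $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thm:sea}]
The statement holds for $H_s$ by \cite[Theorem 1.2]{VP2}. The value at $T=0$ is deterministic, so fix times $0<T_1<\cdots<T_m$. The event that finitely many singular numbers at these times take prescribed integer values is determined by $\SN_d$ for some fixed $d$. Apply Theorem \ref{thm:compare} with $a=\lfloor p^{r_N}T_1\rfloor$ and $b=\lfloor p^{r_N}T_m\rfloor$. The ratio $b/a$ stays bounded, so the error tends to $0$.
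\end{proof}

\subsection{The edge.}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
By Lemma \ref{thm:apriori}, $\Pr(V_s\ne0)\le p^N\E\varphi_s\le Cdp^N/s$, which proves the last assertion. Now let $s=s_N$ satisfy $s/p^N\to T$. By \eqref{eq:onetime} we may assume that the factors are Haar. By Lemma \ref{thm:haar}(i), the law of the isomorphism class of $H_sV$ depends only on that of $V$.

Fix $n$ and a subgroup $F\le\T_d^N$ isomorphic to $(\Z/p^d)^n$. Let $V\le\T_d^N$ have rank at most $n$. Each subgroup of $V$ of order $p$ equals $\ker U\cap V$ with probability $p^{-N}+O_{p,n,d}(p^{-2N})$. The intersection has order at least $p^2$ with probability $O_{p,n,d}(p^{-2N})$. So the class of $H_sF$ is a Markov chain on a finite set, with transition matrix $I+p^{-N}\mathsf G+O_{p,n,d}(p^{-2N})$, where $\mathsf G$ is the generator of $\cZ^{(n)}$. Therefore $H_{s_N}F\to\cZ^{(n)}(T)$ in distribution.

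Write $G\hookrightarrow V$ if $G$ is isomorphic to a subgroup of $V$, and let $r=\lfloor p^{N-n/2}\rfloor$. By Lemmas \ref{thm:apriori} and \ref{thm:haar}(ii),
\[
\Pr(\rank V_r>n)\le\frac{Cdp^{N-n}}r,\qquad\Pr(V_{s+r}\not\cong V_s)\le\sum_{j=s}^{s+r-1}\E\varphi_j\le\frac{Cdr}s.
\]
For large $N$, both bounds are $O(p^{-n/2})$, with an implied constant depending only on $p,d,T$. If $\rank V_r\le n$, then $V_r\hookrightarrow F$. Also $H_sF\subset V_s$. Hence, for every finite group $G$,
\[
\Pr(G\hookrightarrow H_sF)\le\Pr(G\hookrightarrow V_s)\le\Pr(G\hookrightarrow H_sF)+O(p^{-n/2}).
\]
Letting $N\to\infty$ and then $n\to\infty$ shows that $\lim_N\Pr(G\hookrightarrow V_{s_N})$ and $\lim_n\Pr(G\hookrightarrow\cZ^{(n)}(T))$ exist and are equal.

For abelian groups killed by $p^d$, we have $G\hookrightarrow V$ if and only if $\rank p^iG\le\rank p^iV$ for $0\le i<d$. So these probabilities form the joint tail function of the vector $(\rank p^iV)_{0\le i<d}$, which determines $V$. Finally, $\E|\Omega\cap V_{s_N}|$ is bounded by Lemma \ref{thm:apriori}, so the laws of the $V_{s_N}$ are tight. Both sequences therefore converge to the same random finite group.
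\end{proof}

\subsection{Sharpness.}
The first part of the next result is the familiar obstruction from zero columns; compare \cite[Example 1.5]{Sh2}. The second shows that the factor $d$ cannot be removed from \eqref{eq:onetime}.

\begin{prop}\label{thm:sharp}
Let all entries equal $1$ with probability $\eps_N\le1/2$ and $0$ otherwise.
\begin{enumerate}
\item[(i)] If \eqref{eq:threshold} fails, then $\TV(\SN_1(M_1),\SN_1(H_1))$ does not tend to $0$. If $N\eps_N-\log N\to-\infty$, then there is a sequence $s_N\le N$ tending to $\infty$ for which $\SN(M_{s_N})_1'-\log_ps_N\to\infty$ in probability.
\item[(ii)] If $\eps_N=1/2$, $s=N2^N$ and $d=Ns$, then $\TV(\SN_d(M_s),\SN_d(H_s))\to1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Pass to a subsequence on which $\theta\ge\theta_*>0$. Then $\eps_N=O(\log N/N)$, so the number of zero columns of $A_1$ is binomial with mean $(1+o(1))\theta$. Hence for each $j$,
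\[
\liminf_N\Pr(\SN(A_1)_1'\ge j)\ge e^{-\theta_*}\theta_*^j/j!.
\]
For a Haar matrix, a union bound over $j$-dimensional subspaces of $\F_p^N$ bounds the corresponding probability by $4p^{-j^2}$. This is smaller when $j$ is large, which proves the first claim. If $\theta\to\infty$, then with probability tending to $1$ the matrix $A_1$, and hence every $M_s$, has at least $\theta/2$ zero columns. Take $s_N=\lceil\theta\rceil$.

(ii) With probability at least $1-e^{-N}$, one of the $s$ factors has zero first column, and then $\SN(M_s)_1=\infty$. For Haar $U$, Lemma \ref{thm:haar}(iv) gives $\E\SN(U)_1\le2$. The largest singular number is subadditive under products, so $\Pr(\SN(H_s)_1\ge Ns)\le2/N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau. \emph{A dynamical approach to random matrix theory}. American Mathematical Society, 2017.

\bibitem{FW} E. Friedman and L. C. Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Quebec, 1987)}, de Gruyter, 1989.

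\bibitem{HNVP} Y. Huang, H. H. Nguyen and R. Van Peski. Cohen-Lenstra flag universality for random matrix products. arXiv:2508.10127.

\bibitem{JLY} J. Jung, J. Lee and M. Yu. Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers. arXiv:2603.12879.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{Lee} J. Lee. Sharp threshold for universality of cokernels of random matrices over finite fields. arXiv:2511.13070.

\bibitem{Lv1} N. Lvov. Universality results for random matrices over finite local rings. arXiv:2601.10821.

\bibitem{Lv2} N. Lvov. Quantitative universality for products of i.i.d. random matrices. arXiv:2609.10899.

\bibitem{Map} K. Maples. Cokernels of random matrices satisfy the Cohen-Lenstra heuristics. arXiv:1301.1239.

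\bibitem{Mes} A. M\'esz\'aros. Universal constant order fluctuations for the cokernels of block triangular matrices. arXiv:2411.11085.

\bibitem{NVP1} H. H. Nguyen and R. Van Peski. Universality for cokernels of random matrix products. \emph{Adv. Math.} 438 (2024), 109451.

\bibitem{NVP2} H. H. Nguyen and R. Van Peski. Rank fluctuations of matrix products and a moment method for growing groups. arXiv:2409.03099.

\bibitem{Sh1} J. Shen. Sharp threshold for universality of rational canonical forms over a finite field. arXiv:2609.01413.

\bibitem{Sh2} J. Shen. Universality thresholds for $p$-adic roots. arXiv:2612.14187.

\bibitem{VP1} R. Van Peski. Local limits in $p$-adic random matrix theory. arXiv:2310.12275.

\bibitem{VP2} R. Van Peski. Reflecting Poisson walks and dynamical universality in $p$-adic random matrix theory. arXiv:2312.11702.

\bibitem{Wood} M. M. Wood. Random integral matrices and the Cohen-Lenstra heuristics. \emph{Amer. J. Math.} 141 (2019), 383--398.

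\end{thebibliography}

\end{document}
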